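\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Question}[Lemma]{Question}
\setlist[enumerate,1]{label=(\alph*),font=\upshape}
\allowdisplaybreaks
\def\HH{\mathscr H}
\def\MM{\mathscr M}
\def\DD{\mathcal D}
\def\FF{\mathcal F}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\one{\mathbf 1}
\def\ii{\mathrm i}
\def\dbar{\overline\partial}
\renewcommand{\subset}{\subseteq}

\title[Composition operators on de Branges--Rovnyak spaces]
{Composition operators on de Branges--Rovnyak spaces associated to a Muckenhoupt weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

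\begin{document}

\begin{abstract}
We determine which composition operators, and which weighted composition
operators, are bounded, compact or Hilbert--Schmidt on a de Branges--Rovnyak
space $\HH(b)$, when $b$ and its pythagorean mate $a$ form a corona pair and
$|a|^2$ is an $A_\infty$ weight. This extends the work of R.~Alhajj and
E.~Fricain, and of E.~Fricain, M.~Karaki, J.~Mashreghi and M.~Ostermann, on
rational $b$. The function $a$ may now have boundary zeros of any positive
order, and may vanish on a Cantor set.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the composition operators $C_\varphi f=f\circ\varphi$, and
more generally the operators $W_{u,\varphi}f=u\cdot(f\circ\varphi)$, from a de
Branges--Rovnyak space $\HH(b)$ into itself. Here $\varphi$ is an analytic
self-map of the unit disk $\D$, $u$ is analytic on $\D$, and $b$ is a
non-extreme point of the closed unit ball of $H^\infty$, with pythagorean mate
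$a$. The definitions are recalled in Section~\ref{sec2}.

On the Hardy space $H^2$ every $C_\varphi$ is bounded, and J.~Shapiro
\cite{Sh} identified the compact ones. Boundedness is also automatic from
$\HH(b)$ into $H^2$, and compactness in that setting is studied in
\cite{LM,FKM,DV}. Recently E.~Fricain, A.~Hartmann, W.~Ross and D.~Timotin
\cite{FHRT} showed that $C_\varphi$ always maps $\HH(b)$ into
$\HH(z(b\circ\varphi))$.

When the target is $\HH(b)$ itself, boundedness becomes a real constraint.
D.~Sarason and J.N.~Silva \cite{SS} treated the local Dirichlet space, which
corresponds to $b(z)=(1+z)/2$. R.~Alhajj and E.~Fricain \cite{AF} solved the
problem for $C_\varphi$ when $b$ is rational and not inner, and E.~Fricain,
M.~Karaki, J.~Mashreghi and M.~Ostermann \cite{FKMO} did so for
$W_{u,\varphi}$ and the same functions $b$. In these two papers $\HH(b)$ is the
sum of $aH^2$ and a finite-dimensional space of polynomials, and this is used
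to reduce the question to a weighted composition operator on $H^2$. Outside the
rational case $aH^2$ may have infinite codimension. Moreover, the resulting
criterion is already false for $a(z)=c(1-z)^{3/2}$, as we shall see in
Example~\ref{ex:half}.

We solve the problem whenever $(a,b)$ is a corona pair and $w=|a|^2$ belongs to
the Muckenhoupt class $A_\infty$. Every rational non-inner $b$ has these two
properties. Choose an integer $k\geq1$ with $w\in A_{2k+2}$, expand
$(W_{u,\varphi}f)^{(k)}=\sum_{j=0}^ku_j\cdot(f^{(j)}\circ\varphi)$, and let
$\mu_j$ be the image under $\varphi$ of the measure
$|u_j|^2|a|^{-2}(1-|z|)^{2k-1}dA$. Our main result, Theorem~\ref{thm:main},
says that $C_\varphi$ is bounded on $\HH(b)$ if and only if
$\mu_1,\dots,\mu_k$ are finite and
\[
\sum_{Q\subset I}\frac{w(Q)}{|Q|^{2j+2}}\,\mu_j(S_Q)^2\leq K\mu_j(S_I),
\qquad 1\leq j\leq k,
\]
where $I$ and $Q$ are dyadic arcs and $S_Q$ is the Carleson box over $Q$. A
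weight $u$ adds one condition, on $\mu_0$. Nothing is assumed about the boundary
behavior of $u$ or $\varphi$. We do not treat arbitrary non-extreme $b$.

The main difficulty is to rule out cancellation between the terms
$u_j\cdot(f^{(j)}\circ\varphi)$. On Bergman spaces such sums can be separated
by testing on one box at a time \cite{AcF,ALTY}. In $\HH(b)$ this is not
enough, because the low-order derivatives of $f$ collect contributions from all
scales. We use test functions which agree with polynomials on prescribed arcs
and are cut off on very short arcs where $w$ is comparatively large. The error
made by the cut-off is then small enough to be absorbed. Several tools are
borrowed. The testing conditions are of the kind introduced by E.~Sawyer
\cite{Saw} and by N.~Arcozzi, R.~Rochberg and E.~Sawyer \cite{ARS}. The
stopping-time argument of Section~\ref{sec3} follows A.~Lerner \cite{Le} and
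M.~Lacey \cite{La}, and the use of almost analytic functions with a
$\dbar$-correction is in the spirit of E.~Dyn'kin \cite{Dy}.

Section~\ref{sec2} describes $\HH(b)$ by an area integral and contains two
dyadic lemmas. Section~\ref{sec3} gives sufficient conditions for boundedness
and some first necessary ones. The characterization is proved in
Section~\ref{sec4}, where it is also simplified when $a$ has finitely many
zeros of power type. Compactness and the Hilbert--Schmidt property are the
subject of Section~\ref{sec5}.

\section{Preliminaries on $\HH(b)$ spaces}\label{sec2}

\subsection{Definitions and standing assumptions}
We write $m$ for normalized Lebesgue measure on $\T$, $|I|=m(I)$, $dA$ for area
measure, and $\delta(z)=1-|z|$. The Hardy--Littlewood maximal operator on $\T$
is denoted by $M$.

For $b$ in the closed unit ball of $H^\infty$, the space $\HH(b)$ is the Hilbert
space on $\D$ with reproducing kernel
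$(1-\overline{b(\lambda)}b(z))/(1-\overline\lambda z)$. Its norm is
$\|\cdot\|_b$. Suppose that $b$ is non-extreme, that is,
$\log(1-|b|)\in L^1(\T)$. Its \emph{pythagorean mate} is the outer function $a$
with $a(0)>0$ and $|a|^2+|b|^2=1$ a.e.\ on $\T$. Let $\MM(\overline a)$ be the
range of the Toeplitz operator $T_{\overline a}$ on $H^2$, normed by
$\|T_{\overline a}h\|=\|h\|_2$. Then $\|ah\|_b\leq\|h\|_2$ for $h\in H^2$, and
$\HH(b)=\MM(\overline a)$, with equivalent norms, if and only if $(a,b)$ is a
\emph{corona pair}, meaning that $\inf_\D(|a|+|b|)>0$. See \cite{Sa} and
\cite[Chapters 23 and 28]{FM}.

A weight $w$ on $\T$ belongs to $A_p$, $1<p<\infty$, if
\[
w(I)\Big(\int_Iw^{-1/(p-1)}dm\Big)^{p-1}\leq C|I|^p
\]
for all arcs $I$, where $w(I)=\int_Iw\,dm$. These classes increase with $p$, and
$A_\infty$ is their union. {\bf Throughout the paper, $(a,b)$ is a corona pair,
$w=|a|^2$ belongs to $A_\infty$, and $k\geq1$ is a fixed integer such that
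$w\in A_{2k+2}$.} The constants implied by $\lesssim$ and $\asymp$ depend only
on $b$ and $k$.

\begin{Example}
(a) Let $b$ be rational and not inner. Then $(a,b)$ is a corona pair by
continuity, and $w\asymp\prod_l|\zeta-\xi_l|^{2m_l}$, where the $\xi_l$ are the
zeros of $a$ on $\T$ and the $m_l$ their multiplicities. Any $k\geq\max_lm_l$
is admissible.

(b) Up to a constant factor, every bounded weight $w_0\in A_\infty$ occurs.
Indeed, take outer functions with $|a|^2=w_0/(2\|w_0\|_\infty)$ and
$|b|^2=1-|a|^2$, so that $|b|^2\geq1/2$ on $\D$. We may choose
$w_0=|1-\zeta|^{2\alpha}$ with any $\alpha>0$ (such spaces are studied in
\cite{LN}), or $w_0=\operatorname{dist}(\zeta,E)^{2\alpha}$, where $E\subset\T$
is the middle-thirds Cantor set. In the latter case, if $\alpha\geq1/2$, then
$aH^2$ contains no nonzero polynomial, and so has infinite codimension in
$\HH(b)$.
\end{Example}

\subsection{A description of $\HH(b)$ by an area integral}
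Let $\DD$ be the family of half-open dyadic arcs of $\T$, including $\T$
itself. From now on the letters $I,J,P,Q$ denote elements of $\DD$, unless
otherwise stated. Let $\xi_Q$ be the midpoint of $Q$, let $3Q$ be the
concentric arc of triple length (or $\T$, if $|Q|\geq1/3$), and put
\begin{gather*}
S_Q=\{r\xi:\xi\in Q,\ 1-|Q|\leq r<1\},\qquad
R_Q=\{z\in S_Q:\delta(z)>|Q|/2\},\\
z_Q=(1-|Q|)\xi_Q,\qquad \gamma_j(Q)=w(Q)^{1/2}|Q|^{-j-1}.
\end{gather*}
The sets $R_Q$ with $Q\subset I$ form a partition of $S_I$, and $S_\T=\D$. Let
$\widetilde R_Q$ be the union of the disks of center $z\in R_Q$ and radius
$\delta(z)/2$. These sets have bounded overlap, and for $g$ analytic,
\begin{equation}\label{eq:cauchy}
\sup_{R_Q}|g^{(l)}|^2\lesssim|Q|^{-2l-2}\int_{\widetilde R_Q}|g|^2dA,
\qquad 0\leq l\leq k.
\end{equation}
A measure $\sigma$ on $\D$ is a \emph{Carleson measure with constant $K$} if
$\sigma(S_I)\leq K|I|$ for all $I$.

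We use the following standard facts; see \cite[Chapter VI]{Ga} and
\cite[Chapter V]{St}. The weight $w$ satisfies a reverse H\"older inequality,
and $w\in A_p$ for some $p$ with $2\leq p<2k+2$. By H\"older's inequality,
$|J|^p/w(J)\leq(\int_Jw^{-1/(p-1)}dm)^{p-1}$. Since $p\geq2$, it follows that
\begin{equation}\label{eq:Ap}
\sum_J\frac{|J|^p}{w(J)}\lesssim\frac{|I|^p}{w(I)}
\end{equation}
for disjoint subarcs $J$ of any arc $I$, dyadic or not. In particular $w$ is
doubling. Next, $\log a\in BMOA$, so $|a'/a|^2\delta\,dA$ is a Carleson measure
and $|a'/a|\lesssim1/\delta$. For $z\in\widetilde R_Q$, both $\log|a(z)|^2$ and
$\log(w(Q)/|Q|)$ are within a bounded distance of the mean of $\log w$ over
$Q$. Together with Cauchy's estimates, this gives
\begin{equation}\label{eq:a}
|a|^2\asymp\frac{w(Q)}{|Q|}\ \text{ on }\widetilde R_Q,\qquad
|(a^{\pm1})^{(l)}|\lesssim\delta^{-l}|a|^{\pm1}\ \text{ on }\D,\quad l\leq k.
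\end{equation}
Thus $\gamma_j(Q)\asymp|a|\delta^{-j-1/2}$ on $\widetilde R_Q$. We introduce the
measure
\[
d\nu=\delta^{2k-1}|a|^{-2}\,dA.
\]
By \eqref{eq:a}, $\nu(R_J)\asymp|J|^{2k+2}/w(J)$. Summing over each generation
of subarcs of $Q$ with \eqref{eq:Ap}, and using $p<2k+2$, we get
\begin{equation}\label{eq:nu}
\nu(S_Q)\asymp\nu(R_Q)\asymp\gamma_k(Q)^{-2}.
\end{equation}

We also need two published theorems. The first is due to A.~Aleman and
J.A.~Pel\'aez \cite{AP}: if $g\in BMOA$, $e^g\in H^2$ and $|e^g|^2\in A_\infty$,
then $h\mapsto h-\int_0^zhg'$ is invertible on $H^2$. For $g=\log a$, this
operator sends $aq$ to $a(0)q(0)+\int_0^zaq'$. The Littlewood--Paley formula
then shows that, for polynomials $q$,
\begin{equation}\label{eq:LP}
\|aq\|_2^2\asymp|q(0)|^2+\int_\D|q'|^2|a|^2\delta\,dA.
\end{equation}
The second is due to D.~B\'ekoll\'e \cite{Be}. Let $dA_k=(1-|z|^2)^kdA$. The
Bergman projection $\mathbf P$ of $L^2(A_k)$ is bounded on
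$L^2(\omega\,dA_k)$ provided that
$\int_S\omega\,dA_k\int_S\omega^{-1}dA_k\leq CA_k(S)^2$ for all Carleson boxes
$S$. This condition holds for $\omega=\delta^{k-1}|a|^{-2}$, by \eqref{eq:nu},
doubling, and the estimate
$\int_{S_I}\delta|a|^2dA\asymp\sum_{J\subset I}|J|^2w(J)\asymp|I|^2w(I)$. Hence
$\mathbf P$ is bounded on $L^2(\nu)$.

The next lemma follows by a standard duality argument. For $a(z)=c(1-z)^k$, it
should be compared with the higher order local Dirichlet integrals of
\cite{LGR}.

\begin{Lemma}\label{lem:norm}
An analytic function $f$ on $\D$ belongs to $\HH(b)$ if and only if
$f^{(k)}\in L^2(\nu)$, and
\[
\|f\|_b^2\asymp\sum_{l<k}|f^{(l)}(0)|^2+\int_\D|f^{(k)}|^2d\nu.
\]
\end{Lemma}

\begin{proof}
For a polynomial $g$, put
$\langle g,f\rangle=\sum_n\widehat g(n)\overline{\widehat f(n)}$. Since $a$ is
outer, $f\in\MM(\overline a)$ if and only if $g\mapsto\langle g,f\rangle$ is
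bounded for the norm $\|ag\|_2$, and the norm of this functional is that of $f$.
Write $g=g_0+z^kq$ with $\deg g_0<k$. Each Taylor coefficient of $g$ is
controlled by $\|ag\|_2$, so $\|ag\|_2\asymp\|g_0\|_2+\|aq\|_2$. It therefore
suffices to show that the functional $q\mapsto\langle z^kq,f\rangle$ has norm
comparable to $\|f^{(k)}\|_{L^2(\nu)}$ with respect to $\|aq\|_2$. We may assume
that $f^{(k)}\in L^1(A_k)$, as this holds both when $f\in H^2$ and when
$f^{(k)}\in L^2(\nu)$.

The map $q\mapsto\widetilde q=(k+1)q+zq'$ is a bijection of the polynomials, and
$(z^{k+1}q)'=z^k\widetilde q$. By \eqref{eq:LP} and the subharmonicity of
$|a\widetilde q|^2$, we have
$\|aq\|_2^2\asymp\int_\D|\widetilde q|^2|a|^2\delta\,dA$. A computation on
monomials gives
\[
\langle z^kq,f\rangle=\frac1{\pi k!}\int_\D\widetilde q\,\overline{f^{(k)}}\,dA_k.
\]
By the Cauchy--Schwarz inequality, the norm of the functional is
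$\lesssim\|f^{(k)}\|_{L^2(\nu)}$. Conversely, suppose that this norm is
$K<\infty$. The Hahn--Banach theorem provides $h$ with
$\|h\|_{L^2(\nu)}\lesssim K$ and
$\int\widetilde q\,\overline{f^{(k)}}\,dA_k=\int\widetilde q\,\overline h\,dA_k$
for all $q$. Then $f^{(k)}=\mathbf Ph$, whence
$\|f^{(k)}\|_{L^2(\nu)}\lesssim K$.
\end{proof}

\subsection{Two dyadic lemmas}
Let $\mu$ be a finite positive measure on $\D$. For $1\leq j\leq k$, we denote by
$[\mu]_j$ the least constant $K\leq\infty$ such that
\begin{equation}\label{eq:testj}
\sum_{Q\subset I}\frac{w(Q)}{|Q|^{2j+2}}\,\mu(S_Q)^2\leq K\mu(S_I),\qquad I\in\DD.
\end{equation}
We denote by $[\mu]_0$ the least $K$ such that
\begin{equation}\label{eq:test0}
\int_I(M_I\mu)^2\,w\,dm\leq K\mu(S_I),\qquad I\in\DD,
\end{equation}
where $M_I\mu(\xi)=\sup\{\mu(S_Q)/|Q|:\xi\in Q\subset I\}$. If $\mu$ is infinite,
we set $[\mu]_j=\infty$ for every $j$.

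A family $\FF\subset\DD$ is called \emph{$\Lambda$-sparse} if
$\sum_{Q\in\FF,\,Q\subset I}|Q|\leq\Lambda|I|$ for all $I$. For $j\geq1$, let
$N_j(\mu)$ be the norm, from $\ell^2(\DD)$ to $L^2(\mu)$, of the operator
\[
H_jc=\sum_Qc_Q\gamma_j(Q)\one_{S_Q}.
\]
Let $N_0(\mu)$ be the supremum of the norms of $H_0:\ell^2(\FF)\to L^2(\mu)$
over all $2$-sparse families $\FF$. We write $\|c\|$ for the $\ell^2$ norm.

We shall often use the following inequality, obtained by considering the maximal
arcs with $t_Q>t$ and integrating in $t$. If $\beta_Q,t_Q\geq0$ and
$\sum_{Q\subset I}\beta_Q\leq\Lambda\sigma(I)$ for all $I$, then
\begin{equation}\label{eq:cake}
\sum_Q\beta_Qt_Q\leq\Lambda\int\sup_{Q\ni\xi}t_Q\,d\sigma(\xi).
\end{equation}
The same holds for a measure $\sigma$ on $\D$, with boxes in place of arcs.

\begin{Lemma}\label{lem:tree}
We have $N_j(\mu)^2\asymp[\mu]_j$ for $0\leq j\leq k$. If $\FF$ is
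$\Lambda$-sparse, then $H_0:\ell^2(\FF)\to L^2(\mu)$ has norm
$\lesssim\Lambda^{1/2}N_0(\mu)$. Moreover, $N_k(\nu)\lesssim1$.
\end{Lemma}

\begin{proof}
We may assume that $\mu$ is finite. The adjoint of $H_j:\ell^2(\FF)\to L^2(\mu)$
is $g\mapsto(\gamma_j(Q)\int_{S_Q}g\,d\mu)_{Q\in\FF}$. Its squared norm lies
between $K$ and $4K$, where $K$ is the best constant in
\begin{equation}\label{eq:CET}
\sum_{Q\in\FF,\,Q\subset I}\gamma_j(Q)^2\mu(S_Q)^2\leq K\mu(S_I),\qquad I\in\DD.
\end{equation}
This is the dyadic Carleson embedding theorem: test on $g=\one_{S_I}$ for the
lower bound, and use \eqref{eq:cake} and Doob's maximal inequality for the upper
bound. The case $j\geq1$ follows. The estimate for $\nu$ follows too, since
$\gamma_k(Q)^2\nu(S_Q)^2\asymp\nu(R_Q)$ by \eqref{eq:nu}.

Let $j=0$ and let $\FF$ be $\Lambda$-sparse. By \eqref{eq:cake} and the reverse
H\"older inequality,
\[
\sum_{Q\in\FF,\,Q\subset I}w(Q)\leq\Lambda\int_IM(w\one_I)\,dm\lesssim\Lambda w(I).
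\]
A second use of \eqref{eq:cake}, with $d\sigma=w\,dm$, gives \eqref{eq:CET} with
$K\lesssim\Lambda[\mu]_0$. Conversely, fix $I$. Build a family $\FF$ starting
from $I$, the successors of $P\in\FF$ being the maximal $Q\subset P$ with
$\mu(S_Q)/|Q|>2\mu(S_P)/|P|$. Their total length is at most $|P|/2$, so $\FF$ is
$2$-sparse. Since $M_I\mu\leq2\sup_{P\in\FF}\one_P\,\mu(S_P)/|P|$, we get
\[
\int_I(M_I\mu)^2w\,dm\leq4\sum_{P\in\FF}\gamma_0(P)^2\mu(S_P)^2
\leq4N_0(\mu)^2\mu(S_I).\qedhere
\]
\end{proof}

Put $\vartheta_Q(z)=|Q|/|1-\overline{z_Q}z|$. Note that $\vartheta_Q\leq1$, that
$\vartheta_Q\leq|Q|/\delta$, and that $\vartheta_Q\asymp\vartheta_Q(z_I)$ on each
$R_I$.

\begin{Lemma}\label{lem:sum}
Let $(c_Q)$ be nonnegative and finitely supported, and let
\[
\Phi_1=\sum_Qc_Q|Q|^{-3/2}\vartheta_Q^3,\qquad
\Phi_0=\sum_Qc_Q|Q|^{-1/2}\vartheta_Q^2.
\]
\begin{enumerate}
\item We have $\sum_I|I|^3\sup_{R_I}\Phi_1^2\lesssim\|c\|^2$.
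\item If $c$ is supported in a $2$-sparse family and $\sigma$ is a Carleson
measure with constant $K$, then $\int_\D\Phi_0^2\,d\sigma\lesssim K\|c\|^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We must bound on $\ell^2$ the symmetric matrix with entries
$|I|^{3/2}|Q|^{3/2}|1-\overline{z_Q}z_I|^{-3}$. Schur's test applies with the
weights $|Q|^{1/2}$, because
\[
\sum_Q\frac{|Q|^2}{|1-\overline{z_Q}z_I|^3}\asymp
\int_\D\frac{dA(z)}{|1-\overline zz_I|^3}\lesssim\frac1{|I|}.
\]
(b) The function $\Phi_0$ is subharmonic and continuous on $\overline\D$, hence
dominated by the Poisson integral of its boundary values. By Carleson's theorem,
$\int\Phi_0^2d\sigma\lesssim K\|\Phi_0\|_{L^2(\T)}^2$. For $g\geq0$ on $\T$,
inequality \eqref{eq:cake} gives
\[
\int_\T\Phi_0g\,dm\lesssim\sum_Qc_Q|Q|^{1/2}\inf_QMg\lesssim\|c\|\,\|Mg\|_2
\lesssim\|c\|\,\|g\|_2.\qedhere
\]
\end{proof}

\section{First sufficient and necessary conditions for boundedness}\label{sec3}

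\subsection{An embedding theorem for derivatives}

\begin{Theorem}\label{thm:suff}
Let $0\leq j\leq k$ and let $\mu$ be a finite positive measure on $\D$. Then
$\|f^{(j)}\|_{L^2(\mu)}\lesssim N_j(\mu)\|f\|_b$ for every $f\in\HH(b)$.
\end{Theorem}

\begin{proof}
It suffices to find $c\geq0$ with $\|c\|\lesssim\|f\|_b$ and
$|f^{(j)}|\lesssim H_jc$, the support of $c$ being $2$-sparse if $j=0$.

Suppose first that $j\geq1$, and put $c_Q=\sup_{R_Q}|f^{(k)}|/\gamma_k(Q)$. By
\eqref{eq:cauchy}, \eqref{eq:a} and Lemma~\ref{lem:norm}, we have
$\|c\|\lesssim\|f\|_b$. This settles the case $j=k$. For $j<k$ and
$\lambda=r\xi$, the segment $[0,\lambda]$ is covered by the sets $R_Q$ with
$\lambda\in S_Q$. Taylor's formula gives
\begin{align*}
|f^{(j)}(\lambda)|&\lesssim\sum_{l<k}|f^{(l)}(0)|
+\int_0^r|f^{(k)}(t\xi)|(1-t)^{k-1-j}dt\\
&\lesssim\|f\|_b+\sum_{Q:\,\lambda\in S_Q}c_Q\gamma_k(Q)|Q|^{k-j}
=\|f\|_b+H_jc(\lambda),
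\end{align*}
and it remains to add $\|f\|_b$ to $c_\T$.

Now let $j=0$. Write $f=T_{\overline a}h$ with $\|h\|_2\asymp\|f\|_b$, and put
\[
f_Q(\lambda)=\int_{3Q}\frac{\overline{a(\zeta)}h(\zeta)}{1-\overline\zeta\lambda}\,dm(\zeta),
\qquad F_Q=\frac1{|Q|}\int_{3Q}|ah|\,dm,
\]
so that $f=f_\T$. Given $P$, call $Q\subset P$ \emph{bad} if $F_Q>KF_P$ or
$\sup_{R_Q}|f_P|>KF_P$. On a bad arc, either $M(ah\one_{3P})$ or the
non-tangential maximal function of $f_P$, for a fixed aperture, is
$\gtrsim KF_P$. Both $M$ and the non-tangential maximal Cauchy integral are of
weak type $(1,1)$. So we can fix an absolute constant $K$ for which the bad arcs
cover at most half of $P$. The maximal bad arcs are called the successors of $P$.

If $\lambda\in S_P$ lies in no box over a successor, then
$|f_P(\lambda)|\leq KF_P$. Suppose that $\lambda\in S_Q$ for a successor $Q$, and
let $Q'$ be the dyadic parent of $Q$. No arc $J$ with $Q'\subset J\subset P$ is
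bad. Thus $|f_P(z_{Q'})|\leq KF_P$, and a comparison of the Cauchy kernels at
$\lambda$ and $z_{Q'}$ outside $3Q$ yields
\[
|f_P(\lambda)-f_Q(\lambda)-f_P(z_{Q'})|
\lesssim\int_{3P}\frac{|Q|\,|ah|}{|\zeta-z_{Q'}|^2}\,dm
\lesssim\sum_{Q'\subset J\subset P}\frac{|Q|}{|J|}F_J\lesssim F_P.
\]
Hence $|f_P-f_Q|\lesssim F_P$ on $S_Q$. Iterating from $P=\T$, we obtain a
$2$-sparse family $\FF$ such that $|f|\lesssim\sum_{P\in\FF}F_P\one_{S_P}$. The
right-hand side is $H_0c$, with $c_P=F_P/\gamma_0(P)$ for $P\in\FF$. By the
H\"older and reverse H\"older inequalities, there is $1<t<2$ such that
$c_P^2\lesssim|P|\inf_P(M|h|^t)^{2/t}$. Finally \eqref{eq:cake} gives
$\|c\|^2\lesssim\int_\T(M|h|^t)^{2/t}dm\lesssim\|h\|_2^2$.
\end{proof}

\subsection{Testing on one box}
It is convenient to work in a more general setting. Let $(\Omega,\tau)$ be a
measure space, and let $\varphi:\Omega\to\D$ and
$u_0,\dots,u_k:\Omega\to\C$ be measurable. Define
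\begin{equation}\label{eq:L}
Lf=\sum_{j=0}^ku_j\cdot(f^{(j)}\circ\varphi),\qquad
\mu_j(E)=\int_{\varphi^{-1}(E)}|u_j|^2d\tau.
\end{equation}

\begin{Lemma}\label{lem:box}
Assume that $L:\HH(b)\to L^2(\tau)$ is bounded, with norm at most $B$. Then, for
$0\leq j\leq k$:
\begin{enumerate}
\item $\mu_j(\D)\lesssim B^2$;
\item $\gamma_j(I)^2\mu_j(R_I)\lesssim B^2$ for every $I$;
\item $|a^{(j)}|^2d\mu_j$ is a Carleson measure with constant $\lesssim B^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) This follows by induction on $j$, since $L(z^j)-j!\,u_j$ is a combination of
$u_0,\dots,u_{j-1}$ with bounded coefficients.

(b) For $0\leq i\leq k$, let
\[
g_i(z)=\frac{a(z)}{|I|^{1/2}}\Big(\frac{|I|}{1-\overline{z_I}z}\Big)^{k+1}
\Big(\frac{z-z_I}{|I|}\Big)^i.
\]
Since $|g_i/a|\leq|I|^{1/2}|1-\overline{z_I}z|^{-1}$, we have
$\|g_i\|_b\lesssim1$. On $R_I$, \eqref{eq:a} gives $|g_0|\asymp\gamma_0(I)$ and
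$|g_0^{(l)}|\lesssim\gamma_l(I)$. By Leibniz's rule, at each point of $R_I$ the
matrix $(g_i^{(j)}/\gamma_j(I))_{i,j}$ is the product of two triangular matrices
with bounded entries, whose diagonal entries are respectively $i!$ and
$g_0/\gamma_0(I)$. Its inverse is therefore uniformly bounded. Thus
$\sum_j\gamma_j(I)^2|u_j|^2\lesssim\sum_i|Lg_i|^2$ on $\varphi^{-1}(R_I)$, and we
integrate.

(c) Let $j\geq1$. By (b), \eqref{eq:cauchy} and \eqref{eq:a}, every analytic $g$
satisfies
\[
\int_{R_Q}|g^{(j)}|^2d\mu_j\lesssim B^2\int_{\widetilde R_Q}|g'/a|^2\delta\,dA.
\]
Taking $g=a$ and summing over $Q\subset I$ proves (c) for $j\geq1$, because
$|a'/a|^2\delta\,dA$ is a Carleson measure. Taking $g=ah$ with $h\in H^2$ and
summing over all $Q$, we get
\[
\int_\D|(ah)^{(j)}|^2d\mu_j\lesssim B^2\int_\D|h'+ha'/a|^2\delta\,dA
\lesssim B^2\|h\|_2^2.
\]
Subtracting these terms from $L(ah)$ leaves
$\|ah\|_{L^2(\mu_0)}\lesssim B\|h\|_2$. By Carleson's theorem, this is (c) for
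$j=0$.
\end{proof}

\section{Characterization of boundedness}\label{sec4}

\subsection{The test functions}
Fix an integer $n\geq1$ and put $\eta=2^{-n}$. We write $C_n$ for constants that
may depend on $b$, $k$ and $n$. {\bf The constants implied by $\lesssim$ never
depend on $n$.}

Let $|Q|\leq1/8$ and $\ell=\eta|Q|$. Let $Q^-$ and $Q^+$ be the two dyadic
neighbors of $Q$ of the same length, and put
$\widehat S_Q=S_{Q^-}\cup S_Q\cup S_{Q^+}$. Among the dyadic subarcs of $Q^\pm$
of length $\ell$, choose one, $J^\pm=J^\pm(Q)$, of largest $w$-measure. By
doubling,
\begin{equation}\label{eq:hole}
w(J^\pm)\geq\eta\,w(Q^\pm)\gtrsim\eta\,w(Q).
\end{equation}
Let $X_Q\supseteq Q$ be the half-open arc lying between $J^-$ and $J^+$, and put
\[
\Pi_Q=\{z:z/|z|\in X_Q,\ \delta(z)<\ell/2\},\qquad
U_Q=\{z\in\widehat S_Q:\delta(z)\geq\ell/2\}.
\]
Note that $S_Q\subset\Pi_Q\cup U_Q\subset\widehat S_Q$. We write
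$\partial=\partial/\partial z$ and $\dbar=\partial/\partial\overline z$.

\begin{Lemma}\label{lem:test}
For $|Q|\leq1/8$ and $0\leq i\leq k$, there are functions $\Psi=\Psi_{Q,i}$ and
$v=v_{Q,i}$ in $C^k(\D)$ such that $\Psi-av$ is analytic and, for
$0\leq l\leq k$:
\begin{enumerate}
\item $|\partial^l\Psi|\lesssim\ell^{-l}$ on $\D$, and $\partial^l\Psi=0$ outside
$\Pi_Q\cup U_Q\cup S_{J^-}\cup S_{J^+}$;
\item on $\Pi_Q$, we have $|\partial^l\Psi|\lesssim|Q|^{-l}$ if $l<i$,
$\partial^i\Psi=|Q|^{-i}$, and $\partial^l\Psi=0$ if $l>i$;
\item $|\partial^lv|\leq C_n|a(z_Q)|^{-1}|Q|^{-l}\vartheta_Q^{k+2}$ on $\D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a smooth function $\theta$ on $\mathbb R$ with $\theta=0$ on
$(-\infty,1/4]$ and $\theta=1$ on $[3/4,\infty)$. Let
\[
\Theta(x+\ii y)=\sum_{l=0}^{2k+2}\theta^{(l)}(x)\frac{(\ii y)^l}{l!},
\quad\text{so that}\quad
\dbar\Theta=\frac{\theta^{(2k+3)}(x)}2\,\frac{(\ii y)^{2k+2}}{(2k+2)!}.
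\]
Fix also a smooth $\rho$ with $\rho=1$ on $[0,1/2]$ and $\rho=0$ on
$[3/4,\infty)$. On $\widehat S_Q$ we use the analytic coordinate $x+\ii y$
defined by $z=e^{2\pi\ii(x+\ii y)}$; there $y\asymp\delta(z)$. Let $J^\pm$
correspond to $[x_\pm,x_\pm+\ell)$, with $x_-<x_+$. Define
\[
\chi(z)=\rho\Big(\frac{\delta(z)}\ell\Big)
\Big[\Theta\Big(\frac{x+\ii y-x_-}\ell\Big)-\Theta\Big(\frac{x+\ii y-x_+}\ell\Big)\Big]
\]
on $\widehat S_Q$, and $\chi=0$ elsewhere. Then $\chi$ is smooth on $\D$. It
equals $1$ near every point of $\Pi_Q$, and vanishes near every point outside
$\Pi_Q\cup U_Q\cup S_{J^-}\cup S_{J^+}$. For $l\leq k$,
\[
|\nabla^l\chi|\lesssim\ell^{-l},\qquad
|\nabla^l\dbar\chi|\lesssim\ell^{-l-1}(\delta/\ell)^{2k+2-l}.
\]
Hence $\Psi(z)=\chi(z)(z-\xi_Q)^i/(i!\,|Q|^i)$ satisfies (a) and (b).

To construct $v$, put $e(z)=(|Q|/(1-\overline{z_Q}z))^{k+2}$, and let
$h=\dbar\Psi/(ae)$ on $\D$ and $h=0$ outside $\D$. By \eqref{eq:Ap} and
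\eqref{eq:a}, we have $|a|\gtrsim|a(z_Q)|(\delta/|Q|)^{k+1}$ on $\widehat S_Q$.
Using \eqref{eq:a} again for the derivatives of $1/a$, we obtain
\[
|\nabla^lh|\leq C_n|a(z_Q)|^{-1}|Q|^{-l-1}(\delta/|Q|)^{k+1-l}\,\one_{\widehat S_Q}
\quad\text{on }\D,\qquad l\leq k.
\]
These derivatives tend to zero at $\T$, so $h\in C^k(\C)$, with support of
diameter $\lesssim|Q|$. Its Cauchy transform
$\mathcal Ch(z)=\pi^{-1}\int_\C h(\zeta)(z-\zeta)^{-1}dA(\zeta)$ is of class
$C^k$ and satisfies $\dbar\mathcal Ch=h$. Moreover,
\[
|\partial^l\mathcal Ch|=|\mathcal C\partial^lh|
\lesssim|Q|\sup|\partial^lh|\leq C_n|a(z_Q)|^{-1}|Q|^{-l}.
\]
Set $v=e\,\mathcal Ch$. Then $\dbar(\Psi-av)=0$, and (c) follows from
$|e^{(l)}|\lesssim|Q|^{-l}\vartheta_Q^{k+2}$.
\end{proof}

\subsection{Separation of the derivatives}
We can now show that the terms of $L$ do not cancel. All the later results rest
on this estimate.

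\begin{Theorem}\label{thm:sep}
Let $L$ and $\mu_0,\dots,\mu_k$ be as in \eqref{eq:L}. Then
\[
\|L\|_{\HH(b)\to L^2(\tau)}^2\asymp\sum_{j=0}^k[\mu_j]_j,
\]
one side being finite if and only if the other is.
\end{Theorem}

\begin{proof}
The upper bound for $\|L\|$ follows from Theorem~\ref{thm:suff} and
Lemma~\ref{lem:tree}. Conversely, assume that $B=\|L\|<\infty$, and write
$N_j=N_j(\mu_j)$. We must show that $N_j\lesssim B$. The measures $\mu_j$ are
finite by Lemma~\ref{lem:box}. Restricting $\tau$ to $\{|\varphi|\leq r\}$ does
not increase $B$, and makes each $N_j$ finite, since only finitely many boxes
then carry mass. By monotone convergence as $r\to1$, we may thus assume that all
the $N_j$ are finite.

Fix $0\leq i\leq k$, and put $s=0$ if $i=0$ and $s=1$ if $i\geq1$. Let $c\geq0$
be finitely supported on arcs with $|Q|\leq1/8$. If $i=0$, assume that its
support is contained in a $2$-sparse family $\FF$. Define
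\[
G=\sum_Qc_Q\gamma_s(Q)\Psi_{Q,i-s},\qquad V=a\sum_Qc_Q\gamma_s(Q)v_{Q,i-s}.
\]
Let $f$ be the analytic function such that $f^{(s)}=G-V$, with $f(0)=0$ if
$s=1$. Then $f^{(j)}=\partial^{j-s}G-\partial^{j-s}V$ for $s\leq j\leq k$.

\smallskip
\emph{Step 1: the correction $V$.} By Leibniz's rule and
Lemma~\ref{lem:test}(c),
\[
|\partial^{j-s}V|\leq C_n\sum_Qc_Q\sum_{l=0}^{j-s}
|a^{(j-s-l)}|\,|Q|^{-s-l-1/2}\vartheta_Q^{k+2}.
\]
When $s+l\geq1$, we use \eqref{eq:a} and $\delta/|Q|\leq1/\vartheta_Q$ to get
\begin{align*}
|a^{(j-s-l)}|\,|Q|^{-s-l-1/2}\vartheta_Q^{k+2}
&\lesssim|a|\delta^{1-j}|Q|^{-3/2}(\delta/|Q|)^{s+l-1}\vartheta_Q^{k+2}\\
&\leq|a|\delta^{1-j}|Q|^{-3/2}\vartheta_Q^3.
\end{align*}
With the notation of Lemma~\ref{lem:sum}, it follows that
\begin{equation}\label{eq:Vpoint}
|\partial^{j-s}V|\leq C_n\big(|a|\delta^{1-j}\Phi_1+|a^{(j)}|\Phi_0\big),
\end{equation}
where the first term is present only if $j\geq1$, and the second only if $s=0$.
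By Lemma~\ref{lem:box}(b),
$\int_{R_I}|a|^2\delta^{2-2j}d\mu_j\lesssim B^2|I|^3$, so
Lemma~\ref{lem:sum}(a) controls the first term. The second is controlled by
Lemmas~\ref{lem:box}(c) and~\ref{lem:sum}(b). Hence
\begin{equation}\label{eq:V}
\|\partial^{j-s}V\|_{L^2(\mu_j)}\leq C_nB\|c\|,\qquad s\leq j\leq k.
\end{equation}

\smallskip
\emph{Step 2: the norm of $f$.} The argument of Step 1 applies in particular to
the bounded operator $g\mapsto g^{(k)}$ from $\HH(b)$ to $L^2(\nu)$, for which
$\mu_k=\nu$. It gives $\|\partial^{k-s}V\|_{L^2(\nu)}\leq C_n\|c\|$. Next, the
maps $Q\mapsto Q^\pm$ are injective and $\gamma_j(Q^\pm)\asymp\gamma_j(Q)$.
Therefore, for any measure $\mu$ and any $j\geq1$,
\begin{equation}\label{eq:hat}
\Big\|\sum_Qc_Q\gamma_j(Q)\one_{\widehat S_Q}\Big\|_{L^2(\mu)}\lesssim N_j(\mu)\|c\|.
\end{equation}
Since $|\partial^{k-s}G|\leq C_n\sum_Qc_Q\gamma_k(Q)\one_{\widehat S_Q}$ and
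$N_k(\nu)\lesssim1$, we get $\|f^{(k)}\|_{L^2(\nu)}\leq C_n\|c\|$. The
derivatives of $f$ at $0$ are controlled by \eqref{eq:Vpoint}, because $G$
vanishes near $0$ and $\Phi_0(0)=\Phi_1(0)=\sum c_Q|Q|^{3/2}\lesssim\|c\|$. By
Lemma~\ref{lem:norm}, $\|f\|_b\leq C_n\|c\|$.

Consequently $\|Lf\|_{L^2(\tau)}\leq C_nB\|c\|$. If $s=1$,
Theorem~\ref{thm:suff} bounds the term $u_0\cdot(f\circ\varphi)$ of $Lf$ by
$C_nN_0\|c\|$. Together with \eqref{eq:V}, this gives in both cases
\begin{equation}\label{eq:G}
\Big\|\sum_{j=s}^ku_j\cdot(\partial^{j-s}G)\circ\varphi\Big\|_{L^2(\tau)}
\leq C_n(B+sN_0)\|c\|.
\end{equation}

\smallskip
\emph{Step 3: the main term of $G$.} For $s\leq j\leq k$, let
$E_{Q,j}=\gamma_s(Q)\partial^{j-s}\Psi_{Q,i-s}$ if $j\neq i$, and let
\[
E_{Q,i}=\gamma_s(Q)\partial^{i-s}\Psi_{Q,i-s}-\gamma_i(Q)\one_{\Pi_Q}.
\]
By \eqref{eq:hole},
\[
\gamma_s(Q)\ell^{s-j}=w(Q)^{1/2}\eta^{s+1}\ell^{-j-1}
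\lesssim\eta^{s+1/2}\gamma_j(J^\pm)\leq\eta^{1/2}\gamma_j(J^\pm).
\]
So parts (a) and (b) of Lemma~\ref{lem:test} give
\begin{equation}\label{eq:E}
|E_{Q,j}|\lesssim\gamma_j(Q)\one_{\widehat S_Q}
+\eta^{1/2}\sum_\pm\gamma_j(J^\pm)\one_{S_{J^\pm}}
+C_n\gamma_j(Q)\one_{U_Q},
\end{equation}
where the first term is present only if $j<i$. We multiply by $c_Q$, sum over
$Q$, and estimate the three resulting sums in $L^2(\mu_j)$.

The first sum occurs only for $1\leq j<i$, and is $\lesssim N_j\|c\|$ by
\eqref{eq:hat}.

The second sum is $\lesssim\eta^{1/2}N_j\|c\|$. For $j\geq1$, this is because
each of the maps $Q\mapsto J^\pm(Q)$ is injective. For $j=0$, it follows from
Lemma~\ref{lem:tree}, once we check that the families $\{J^\pm(Q):Q\in\FF\}$ are
$6$-sparse. Take the sign $+$, fix $I$, and consider the arcs $Q\in\FF$ with
$J^+(Q)\subset I$. Those with $|Q|\leq|I|$ lie in the union of $I$ and one of its
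neighbors, so the corresponding arcs $J^+(Q)$ have total length at most $4|I|$.
Those with $|Q|>|I|$ satisfy $Q^+\supseteq I$, so there is at most one of each
length, and the corresponding arcs $J^+(Q)$ have total length at most $2|I|$.

The third sum is at most $C_nB\|c\|$. Indeed, $U_Q$ is covered by the sets $R_J$
with $J\subset Q^-\cup Q\cup Q^+$ and $\ell/2\leq|J|\leq|Q|$. For these
$\gamma_j(Q)\leq C_n\gamma_j(J)$, each $Q$ involves at most $C_n$ arcs $J$, and
each $J$ comes from at most $C_n$ arcs $Q$. The claim thus follows from
Lemma~\ref{lem:box}(b).

The function inside the norm in \eqref{eq:G} equals
\[
u_i\sum_Qc_Q\gamma_i(Q)\one_{\Pi_Q}\circ\varphi
+\sum_{j=s}^ku_j\sum_Qc_QE_{Q,j}\circ\varphi.
\]
Since $\one_{S_Q}\leq\one_{\Pi_Q}+\one_{U_Q}$, the estimates above bound
$\|H_ic\|_{L^2(\mu_i)}$. The seven arcs with $|Q|>1/8$, which were excluded,
contribute $\lesssim B$ to $N_i$ by Lemma~\ref{lem:box}(a). Taking the supremum
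over $c$, and over $\FF$ if $i=0$, we arrive at
\begin{equation}\label{eq:key}
N_i\leq C_n(B+sN_0)+C\sum_{1\leq j<i}N_j+C\,2^{-n/2}\sum_{j=s}^kN_j.
\end{equation}
This holds for every $n\geq1$, with $C$ independent of $n$.

\smallskip
\emph{Step 4: absorption.} Let $N'=N_1+\dots+N_k$. Using \eqref{eq:key}
successively for $i=1,\dots,k$, we get $N'\leq C_n(B+N_0)+C'2^{-n/2}N'$, with
$C'$ independent of $n$. As $N'$ is finite, a large $n$ gives
$N'\leq C''(B+N_0)$, where $C''$ depends only on $b$ and $k$. Now \eqref{eq:key}
with $i=0$ shows that, for every $n$,
\[
N_0\leq C_nB+C\,2^{-n/2}\big(N_0+C''(B+N_0)\big).
\]
Choosing $n$ large once more, we get $N_0\lesssim B$, and then $N'\lesssim B$.
\end{proof}

\subsection{The criterion for weighted composition operators}
For the rest of the paper, $\varphi:\D\to\D$ and $u:\D\to\C$ are analytic.
Expanding $f$ in a Taylor series at $\varphi(z)$, we see that
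\[
(W_{u,\varphi}f)^{(k)}=\sum_{j=0}^ku_j\cdot(f^{(j)}\circ\varphi),\qquad
u_j(z)=\frac1{j!}\,\frac{d^k}{d\zeta^k}
\Big[u(\zeta)\big(\varphi(\zeta)-\varphi(z)\big)^j\Big]_{\zeta=z}.
\]
For $C_\varphi$ we have $u_0=0$, $u_1=\varphi^{(k)}$ and $u_k=(\varphi')^k$. Put
\[
\mu_j(E)=\int_{\varphi^{-1}(E)}|u_j(z)|^2\,\frac{(1-|z|)^{2k-1}}{|a(z)|^2}\,dA(z),
\qquad 0\leq j\leq k.
\]
Thus $Lf=(W_{u,\varphi}f)^{(k)}$ has the form \eqref{eq:L}, with
$(\Omega,\tau)=(\D,\nu)$.

\begin{Theorem}\label{thm:main}
Let $(a,b)$ be a corona pair with $w=|a|^2\in A_{2k+2}$. The following assertions
are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $W_{u,\varphi}$ is bounded on $\HH(b)$;
\item for $0\leq j\leq k$, the map $f\mapsto f^{(j)}$ is bounded from $\HH(b)$ to
$L^2(\mu_j)$;
\item the measures $\mu_0,\dots,\mu_k$ are finite and, for some $K<\infty$, the
measure $\mu_0$ satisfies \eqref{eq:test0} and $\mu_j$ satisfies
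\eqref{eq:testj} for $1\leq j\leq k$.
\end{enumerate}
For $C_\varphi$, the conditions on $\mu_0$ are void.
\end{Theorem}

\begin{proof}
The functionals $f\mapsto(W_{u,\varphi}f)^{(l)}(0)$ are bounded on $\HH(b)$. By
Lemma~\ref{lem:norm}, (i) is therefore equivalent to the boundedness of
$L:\HH(b)\to L^2(\nu)$, and by Theorem~\ref{thm:sep} this is equivalent to (iii).
Applying Theorem~\ref{thm:sep} to each term of $L$ separately shows that (ii) is
equivalent to (iii).
\end{proof}

\begin{Remark}
The choice $\varphi(z)=z$ describes the multipliers of $\HH(b)$. Also, by
Theorem~\ref{thm:sep}, a measure $\mu$ on $\D$ satisfies $\HH(b)\subset L^2(\mu)$
if and only if $[\mu]_0<\infty$. This embedding problem is studied in
\cite{BFGHR}, and it falls under the general two weight theorem of
\cite{LSSUW}, whose testing conditions involve the Cauchy transform itself.
Finally, since $\tau$ is arbitrary in Theorem~\ref{thm:sep}, the same proof
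treats $W_{u,\varphi}:\HH(b_1)\to\HH(b_2)$ for two functions in our class. One
takes $k$ admissible for both, and uses $a_2$ in the definition of $\mu_j$ and
$w=|a_1|^2$ in the testing conditions.
\end{Remark}

\subsection{The case of finitely many zeros of power type}
Suppose that
\begin{equation}\label{eq:power}
|a(\zeta)|\asymp\prod_{l=1}^d|\zeta-\xi_l|^{\alpha_l}\quad\text{a.e.\ on }\T,
\end{equation}
with distinct points $\xi_l\in\T$ and real numbers $\alpha_l>0$. Then
$w\in A_{2k+2}$ exactly when $k>\max_l\alpha_l-1/2$. In this case conditions on
single boxes suffice. We write $D(\xi,t)=\{z\in\D:|z-\xi|<t\}$.

\begin{Corollary}\label{cor:power}
Assume \eqref{eq:power}. Then $W_{u,\varphi}$ is bounded on $\HH(b)$ if and only
if, for $0\leq j\leq k$,
\begin{equation}\label{eq:onebox}
\sup_{I\in\DD}\frac{w(I)\,\mu_j(S_I)}{|I|^{2j+2}}<\infty
\end{equation}
and, for every $l$ such that $\alpha_l=j+1/2$,
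\begin{equation}\label{eq:log}
\sup_{0<t<1/2}\mu_j(D(\xi_l,t))\log(1/t)<\infty.
\end{equation}
\end{Corollary}

\begin{proof}
Fix $j$ and a positive measure $\mu$ on $\D$. Let $K$ be the sum of the suprema
in \eqref{eq:onebox} and \eqref{eq:log}, with $\mu$ in place of $\mu_j$. We show
that $[\mu]_j\asymp K$; both sides are infinite if $\mu$ is. Call $Q$
\emph{near} $\xi_l$ if $\xi_l\in3Q$, and \emph{far} if it is near no $\xi_l$.
There are at most four arcs of length $2^{-n}$ near $\xi_l$, and they satisfy
$\gamma_j(Q)^2\asymp g_n:=2^{-n(2\alpha_l-2j-1)}$. On a far arc $I$, we have
$w\asymp w(I)/|I|$.

The arcs containing a given $I$ form a $2$-sparse family. Testing $H_j$ on
$c_Q=\gamma_j(Q)$, $Q\supseteq I$, gives
$\mu(S_I)\sum_{Q\supseteq I}\gamma_j(Q)^2\leq N_j(\mu)^2$. If $\alpha_l=j+1/2$
and $I$ is near $\xi_l$, this sum is $\asymp\log(2/|I|)$. As $D(\xi_l,t)$ is
covered by boundedly many boxes over arcs near $\xi_l$ of length $\asymp t$, we
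obtain $K\lesssim[\mu]_j$.

Conversely, put $G_n=g_0+\dots+g_n$. Then $G_n\asymp g_n$, $G_n=n+1$ or
$G_n\asymp1$, according as $\alpha_l$ is smaller than, equal to, or larger than
$j+1/2$. In each case $\mu(S_Q)\lesssim K/G_n$ if $Q$ is near $\xi_l$ and
$|Q|=2^{-n}$. Hence, for every $I$,
\begin{align*}
\sum_{Q\subset I,\ Q\text{ near }\xi_l}\gamma_j(Q)^2\mu(S_Q)^2
&\lesssim\sum_ng_n\min\big(\mu(S_I),K/G_n\big)^2\\
&\leq\int_0^\infty\min\big(\mu(S_I),K/t\big)^2dt=2K\mu(S_I).
\end{align*}
This bounds the contribution of the near arcs to \eqref{eq:testj}, and also to
\eqref{eq:test0}, where we replace the supremum over near arcs by a sum of
squares. Summing over the maximal far subarcs of $I$, we see that it remains to
check these two conditions when $I$ is far.

If $j=0$, then $M_I\mu\lesssim K|I|/w(I)$ on $I$, and
$m(\{M_I\mu>t\})\leq\mu(S_I)/t$. Thus
$\int_I(M_I\mu)^2dm\lesssim K\mu(S_I)|I|/w(I)$, which gives \eqref{eq:test0}. If
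$j\geq1$, the Cauchy--Schwarz inequality gives
$\mu(S_Q)^2\leq2\sum_{J\subset Q}(|Q|/|J|)^2\mu(R_J)^2$. Therefore
\begin{align*}
\sum_{Q\subset I}\gamma_j(Q)^2\mu(S_Q)^2
&\lesssim\sum_{J\subset I}\gamma_j(J)^2\mu(R_J)^2
\sum_{J\subset Q\subset I}\Big(\frac{|J|}{|Q|}\Big)^{2j-1}\\
&\lesssim K\sum_{J\subset I}\mu(R_J)=K\mu(S_I).\qedhere
\end{align*}
\end{proof}

For rational $b$ the $\alpha_l$ are integers, so \eqref{eq:log} never occurs, and
\eqref{eq:onebox} is an equivalent form of the criteria of \cite{AF,FKMO}. When
$\varphi\in\HH(b)$ fixes the zeros of $a$ on $\T$, the theorem of \cite{AF} says
that $C_\varphi$ is bounded on $\HH(b)$ if and only if
$W_{(a\circ\varphi)/a,\,\varphi}$ is bounded on $H^2$. This statement does not
extend to all the exponents in \eqref{eq:power}.

\begin{Example}\label{ex:half}
Let $(a,b)$ be a corona pair with $a(z)=c(1-z)^{3/2}$, and take $k=2$. Put
$t_l=\exp(-32^l)$ and
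\[
\varphi_l(z)=1-\frac{t_l(1-z)}{t_l+1-z},\qquad
\varphi(z)=\frac23z+\sum_{l\geq1}4^{-l}\varphi_l(z).
\]
Since $(1-\varphi_l)^{-1}=(1-z)^{-1}+t_l^{-1}$ has real part larger than $1/2$,
each $\varphi_l$ maps $\D$ into $\D$, and so does their convex combination
$\varphi$ with $z$. We have $|1-\varphi(z)|\leq|1-z|$. Thus $\varphi(1)=1$ and
$(a\circ\varphi)/a\in H^\infty$, so that $W_{(a\circ\varphi)/a,\,\varphi}$ is
bounded on $H^2$. Moreover $d\nu\lesssim dA$, and the functions
$\varphi_l''(z)=2t_l^2(t_l+1-z)^{-3}$ are bounded in $L^2(dA)$. Hence
$\varphi\in\HH(b)$.

Nevertheless $C_\varphi$ is not bounded on $\HH(b)$. On the disk $\Delta_l$ of
center $1-t_l$ and radius $t_l/10$, all the terms of the series for $\varphi''$
have positive real part, and so $|\varphi''|\gtrsim4^{-l}/t_l$. Since
$\nu(\Delta_l)\asymp t_l^2$, $\varphi(\Delta_l)\subset D(1,2t_l)$ and
$u_1=\varphi''$, we get
\[
\mu_1(D(1,2t_l))\log\frac1{2t_l}\gtrsim16^{-l}\,32^l\longrightarrow\infty,
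\]
and \eqref{eq:log} fails.
\end{Example}

\section{Characterization of compactness and of the Hilbert--Schmidt property}\label{sec5}

\subsection{The essential norm}
The constants in Theorem~\ref{thm:sep} do not depend on the measure space, so the
theorem may be applied to truncations of $L$. Let $\mu_j^r$ be the restriction of
$\mu_j$ to $\{|z|>r\}$, and let $\|\cdot\|_e$ denote the essential norm.

\begin{Theorem}\label{thm:compact}
If $W_{u,\varphi}$ is bounded on $\HH(b)$, then
\[
\|W_{u,\varphi}\|_e^2\asymp\limsup_{r\to1}\sum_{j=0}^k[\mu_j^r]_j.
\]
In particular, $W_{u,\varphi}$ is compact if and only if $[\mu_j^r]_j\to0$ as
$r\to1$, for $0\leq j\leq k$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:norm}, the map $f\mapsto f^{(k)}$ from $\HH(b)$ to $L^2(\nu)$
is left invertible modulo an operator of finite rank. Hence
$\|W_{u,\varphi}\|_e\asymp\|L\|_e$. Let $Y_r$ be the multiplication by
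$\one_{\{|\varphi|>r\}}$ on $L^2(\nu)$. The operator $L-Y_rL$ is compact, since
the $\mu_j$ are finite and weakly null sequences of $\HH(b)$ tend to zero, with
their derivatives, uniformly on $\{|z|\leq r\}$. Thus $\|L\|_e\leq\|Y_rL\|$. On
the other hand $Y_r\to0$ strongly, so $\|Y_rT\|\to0$ for every compact
$T:\HH(b)\to L^2(\nu)$, and $\limsup_r\|Y_rL\|\leq\|L-T\|$. It follows that
$\|L\|_e=\lim_r\|Y_rL\|$. We conclude by applying Theorem~\ref{thm:sep} to
$Y_rL$, whose measures are the $\mu_j^r$.
\end{proof}

\begin{Corollary}
Assume \eqref{eq:power}. Then $W_{u,\varphi}$ is compact on $\HH(b)$ if and only
if the $\mu_j$ are finite and the quantities under the suprema in
\eqref{eq:onebox} and \eqref{eq:log} tend to zero as $|I|\to0$ and $t\to0$.
\end{Corollary}

\begin{proof}
Apply to $\mu_j^r$ the estimate $[\mu]_j\asymp K$ from the proof of
Corollary~\ref{cor:power}. The measures $\mu_j^r$ and $\mu_j$ agree on $S_I$ and
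on $D(\xi_l,t)$ when $|I|$ and $t$ are smaller than $1-r$, which gives the
necessity. For the sufficiency, use the hypothesis and $\mu_j^r\leq\mu_j$ for
small $|I|$ and $t$, and the fact that $\mu_j^r(\D)\to0$ for the others.
\end{proof}

\subsection{The Hilbert--Schmidt property}

\begin{Theorem}\label{thm:HS}
The operator $W_{u,\varphi}$ is Hilbert--Schmidt on $\HH(b)$ if and only if
\[
\sum_{j=0}^k\int_\D\int_\T\frac{|a(\zeta)|^2}{|1-\overline\lambda\zeta|^{2j+2}}
\,dm(\zeta)\,d\mu_j(\lambda)<\infty.
\]
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:norm}, $W_{u,\varphi}$ is Hilbert--Schmidt if and only if $L$
is. Summing over an orthonormal basis, we see that this means
$\int_\D\|L_z\|^2d\nu(z)<\infty$, where $L_z$ is the functional
$f\mapsto(Lf)(z)$. Let $\epsilon_{\lambda,j}$ be the functional
$f\mapsto f^{(j)}(\lambda)$. Theorem~\ref{thm:sep}, applied on a one-point
measure space to $L_z$ and then to each of its terms, gives
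\[
\|L_z\|^2\asymp\sum_{j=0}^k|u_j(z)|^2\,\|\epsilon_{\varphi(z),j}\|^2.
\]
For $f=T_{\overline a}h$, we have
$f^{(j)}(\lambda)=j!\,\langle h,a\zeta^j(1-\overline\lambda\zeta)^{-j-1}\rangle_2$.
Hence
$\|\epsilon_{\lambda,j}\|^2\asymp\int_\T|a|^2|1-\overline\lambda\zeta|^{-2j-2}dm$,
and the result follows.
\end{proof}

\begin{Corollary}
Assume that $\|\varphi\|_\infty<1$. Then $W_{u,\varphi}$ is bounded on $\HH(b)$
if and only if $u,u\varphi,\dots,u\varphi^k$ belong to $\HH(b)$, and in that case
it is Hilbert--Schmidt.
\end{Corollary}

\begin{proof}
The condition is necessary because $\HH(b)$ contains the polynomials. If it
holds, the proof of Lemma~\ref{lem:box}(a) shows that the $\mu_j$ are finite.
They are carried by a compact subset of $\D$, so Theorem~\ref{thm:HS} applies.
\end{proof}

Both standing assumptions were used in Lemma~\ref{lem:norm}, on which everything
else depends. We therefore leave the following problem open.

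\begin{Question}
Is there a testing criterion for the boundedness of $C_\varphi$ on $\HH(b)$ when
$(a,b)$ is not a corona pair, or when $|a|^2\notin A_\infty$?
\end{Question}

\end{document}
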